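\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\proof {\noindent Proof. \hspace{4pt}}
\def\endofproof {\hfill $\Box$ \medskip}

\def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\A{\mathcal{A}} \def\B{\mathcal{B}}
\def\cH{\mathcal{H}} \def\cF{\mathcal{F}}
\def\cX{\mathcal{X}} \def\cY{\mathcal{Y}}
\def\sH{\mathsf{H}}
\def\End{\mathrm{End}} \def\Ad{\mathrm{Ad}\,} \def\sol{\mathrm{sol}}
\def\Wbar{\overline{W}}

\begin{document}

\title{Which local nets come from 2-functorial QFT?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Schreiber showed that an extended functorial quantum field theory on
  2-dimensional Minkowski space determines a local net, and asked for a way
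  back. We study this question for theories whose spaces of states are Hilbert
  spaces, glued by Connes fusion, and whose propagators are unitary.

  We determine exactly which Haag-Kastler nets come from such theories with
  positive energy and a vacuum. They are the nets with the Bisognano-Wichmann
  property in which an element of the dual net belongs to the net as soon as its
  left and right extensions agree in all positive energy soliton
  representations. Neither Haag duality, additivity, the split property nor a
  finiteness condition is assumed. Every diffeomorphism covariant net meets the
  criterion. We also strengthen the conclusion of Schreiber's theorem: the net
  of any unitary theory, with or without vacuum, has an interpolation property,
  which some nets with the Bisognano-Wichmann property lack.
\end{abstract}

\tableofcontents

\section{Introduction}

A relativistic quantum field theory can be presented through its observables or
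through the propagation of its states.
\begin{itemize}
  \item In algebraic QFT ({\bf AQFT}) one gives an algebra for each bounded
    region. Algebras of spacelike separated regions commute.
  \item In extended functorial QFT ({\bf FQFT}) one gives a space of states for
    each piece of a Cauchy surface and a propagator for each region between two
    such pieces. Both are compatible with gluing.
\end{itemize}
In quantum mechanics these are the Heisenberg and the Schr\"odinger picture, and
one passes freely between them. Our subject is the extent to which this remains
possible in two spacetime dimensions.

\paragraph{From FQFT to AQFT.}
In \cite{Sch} an FQFT is a 2-functor $Z$ on a 2-category of paths and regions in
Minkowski space $\R^2$. The main theorem there says that the endomorphisms of
the spaces of states form a local net $\A_Z$. Section 8.3 of \cite{Sch} asks
whether one can start from a net and recover Hilbert spaces of states together
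with a law for gluing them.

\paragraph{The way back.}
The question has content only once the target of $Z$ is fixed. Indeed, any local
net $\A$ defines a 2-category whose objects are the points of $\R^2$, with one
morphism $x \to y$ when $y$ lies in the closed right wedge of $x$. As
endomorphisms of this morphism take the algebra of the double cone with corners
$x,y$, or the scalars if that double cone is empty. Both compositions are given
by multiplication, and the exchange law is locality. The evident 2-functor into
this 2-category has net $\A$, but no space of states has been produced.

We therefore use the target which \cite{Sch}, following \cite{ST}, proposes for
applications: von Neumann algebras, Hilbert bimodules and Connes fusion. We
obtain two results.

First, for this target $\A_Z$ is more than local. If a projection in one double
cone lies below a projection in a second one, overlapping it on the right, then
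a projection localized in the overlap lies between them (theorem
\ref{interpolation}).

Second, suppose that $Z$ is translation invariant, with positive energy and a
vacuum. Then we can say precisely which nets occur (theorem \ref{main}). An
operator which lies in the algebras of both wedges that cut out a double cone
$O$ can be transported into a soliton representation in two ways, through the
left wedge or through the right one. Let $\A^\sol(O)$ consist of the operators
for which the two always agree. Then
$$
  \mbox{$\A$ comes from an FQFT with vacuum}
  \quad\Longleftrightarrow\quad
  \mbox{$\A$ is modular covariant and $\A = \A^\sol$}\,.
$$
Table \ref{summary} lists the cases that we work out.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c}
  {\bf modular covariant net} & {\bf interpolation} & {\bf from an FQFT with vacuum}\\
  \hline
  Haag dual & yes & yes\\
  diffeomorphism covariant & yes & yes\\
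  fixed points of these under unbroken symmetries & yes & yes\\
  shift invariant part of the $U(1)$-current & yes & no\\
  3-dimensional free field restricted to a plane & no & no
\end{tabular}
\end{center}
\caption{\label{summary} The examples of section \ref{examples}. The last net
does not come from any unitary FQFT.}
\end{table}

\paragraph{Earlier work.}
Bunk, MacManus and Schenkel \cite{BMS} prove an equivalence between AQFTs and
Lorentzian FQFTs in every dimension, assuming additivity and the time slice
axiom. Their functors assign algebras of observables to Cauchy surfaces, so both
sides are in the Heisenberg picture; compare also \cite{JF}. They give reasons
to doubt a version with spaces of states on all spacetimes at once. Here we ask
for spaces of states, on one spacetime. For chiral conformal nets, functorial
constructions on Riemann surfaces and their boundaries are the subject of
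\cite{BDH,HT}.

The Haag dual case of theorem \ref{main} is, after a translation of language,
Borchers' description of a net by a single wedge algebra \cite{Bor}. At the
other extreme, Longo, Tanimoto and Ueda \cite{LTU} use infinite free products to
obtain wedge algebras whose net is trivial. In these terms we determine all
nets, Haag dual or not, which are the relative commutants of the wedge algebras
of some Borchers triple.

The method combines several known ideas. Prescribing relative commutants by a
free construction with amalgamation is due to Popa \cite{Popa}. Our algebras are
generated by Shlyakhtenko's operator-valued semicircular elements \cite{Shl}.
Their modular theory is developed in greater generality by Kumar and Wirth
\cite{KW}, and in the scalar case in \cite{CL}; we prove the part that we need.
Localization in wedges is obtained from positivity of the energy as in
Brunetti, Guido and Longo \cite{BGL}. That a sector of a 2-dimensional net has a
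left and a right extension to the dual net goes back to Roberts \cite{Rob}. For
solitons in general see \cite{Fre}.

\paragraph{Plan.}
Section \ref{nets} introduces nets and their solitons. Section \ref{fqft}
introduces unitary FQFTs and contains theorem \ref{interpolation}. The main
result, theorem \ref{main}, is stated and proved in section \ref{mainpoint}.
Section \ref{examples} applies it, and section \ref{further} says what is left
open.

\paragraph{Conventions.}
The results that we quote on fusion, (F1)--(F2), and on modular theory,
(M1)--(M4), are stated in appendix \ref{background}. Representations and
inclusions are unital. Hilbert spaces need not be separable. Inner products are
linear on the right, and $[\,\cdot\,]$ denotes the closed linear span. Numbers
in \cite{Sch} refer to the arXiv version of 2008.

\section{Nets of local algebras and their solitons} \label{nets}

Let $W = \{x \in \R^2 \,|\, x^1 < -|x^0|\}$ be the left wedge. Write
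$x \preceq y$ if $x-y \in \Wbar$, and $x \prec y$ if $x-y \in W$. The double
cones, called causal subsets in \cite{Sch}, are the sets
$$
  O_{x,y} = (x - W)\cap(y+W)\,, \qquad x \prec y\,.
$$
A unitary representation of the translation group is called \emph{positive} if
it is strongly continuous with spectrum in the closed forward light cone.

\begin{definition}
  A {\bf Haag-Kastler net} on a Hilbert space $H$ consists of von Neumann
  algebras $\A(O)$ on $H$, increasing in the double cone $O$ and commuting for
  spacelike separated double cones; a positive representation $U$ such that
  $\alpha_a = \Ad U(a)$ maps $\A(O)$ onto $\A(O+a)$; and a $U$-invariant unit
  vector $\Omega$ which is cyclic for $\bigcup_O \A(O)$.
\end{definition}

The left and right wedge algebras and the \emph{dual net} are
$$
  L_y = \bigvee_{O \subset y+W} \A(O)\,, \qquad
  R_x = \bigvee_{O \subset x-W} \A(O)\,, \qquad
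  \A^d(O_{x,y}) = R_x \cap L_y\,.
$$
By (M1), $\Omega$ is cyclic for the commuting algebras $L_x$ and $R_x$, hence
also separating for them. Let $\Delta, J$ be the modular operator and
conjugation of $(L_0,\Omega)$, put $\sigma_t = \Ad \Delta^{it}$, and let
$\Lambda_t$ be the boosts, parametrized as in appendix \ref{background}.

\begin{definition}
  The net is {\bf modular covariant}, or has the Bisognano-Wichmann property, if
  $\sigma_t(\A(O)) = \A(\Lambda_t O)$ for all $t$ and $O$.
\end{definition}

In this case (M2) gives $R_x = L_x'$. So $\A^d(O)$ is the commutant of the
observables spacelike to $O$, and Haag duality is the equation $\A = \A^d$.

\begin{definition} \label{soliton}
  A {\bf soliton} of $\A$ is a $*$-representation $\pi$ of $\bigcup_O \A(O)$ on
  a Hilbert space $K_\pi$, with a positive representation $U_\pi$ satisfying
  $\Ad U_\pi(a)\circ \pi = \pi \circ \alpha_a$, such that $\pi$ extends from the
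  local operators in each wedge to a normal representation of the algebra of
  that wedge.

  Write $\pi^L$ for the extensions to the algebras $L_y$ and $\pi^R$ for those
  to the algebras $R_x$, and put
  $$
    \A^\pi(O) = \{T \in \A^d(O) \;|\; \pi^L(T) = \pi^R(T)\}\,, \qquad
    \A^\sol(O) = \bigcap_\pi \A^\pi(O)\,.
  $$
\end{definition}

Normal extensions are unique. Hence the extensions to different left wedges are
compatible and translation covariant, the same holds on the right, and
$\pi^L(L_x)$ commutes with $\pi^R(R_x)$. We have
$$
  \A \subset \A^\sol \subset \A^d\,.
$$

\paragraph{Remark.}
The vacuum representation is a soliton, and so is any direct sum of solitons.
For each $O$ and each $T \in \A^d(O)\setminus \A^\sol(O)$ choose a soliton that
excludes $T$. The direct sum of these and the vacuum representation is a single
soliton $\pi$ with $\A^\pi = \A^\sol$.

\section{Extended unitary Minkowskian FQFT} \label{fqft}

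The 2-category $P_2(\R^2)$ of \cite{Sch} has points as objects and right-moving,
piecewise lightlike paths as morphisms. A 2-morphism is the region between two
paths with the same endpoints, directed from the later path to the earlier one.
Let $\mathrm{vNBimod}$ be the bicategory of von Neumann algebras, Hilbert
bimodules and bounded intertwiners, with Connes fusion $\boxtimes$ as
composition.

\begin{definition}
  A {\bf unitary FQFT} is a 2-functor $Z : P_2(\R^2) \to \mathrm{vNBimod}$, with
  unitary coherence isomorphisms, which sends 2-morphisms to unitaries and paths
  to bimodules on which both actions are faithful.
\end{definition}

Faithfulness is the form which the assumption of \cite{Sch}, that whiskering is
injective, takes for this target.

There is a path from $x$ to $y$ exactly if $x \preceq y$. Every such path has a
unique 2-morphism to the earliest one. The propagators therefore identify the
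bimodules of all these paths with a single bimodule $Z(x,y)$, compatibly with
concatenation. So a unitary FQFT amounts to von Neumann algebras $Z(x)$,
faithful $Z(x)$-$Z(y)$-bimodules $Z(x,y)$ for $x \preceq y$ with
$Z(x,x) = L^2(Z(x))$, and associative and unital unitary bimodule maps
\begin{equation} \label{gluing}
  Z(x,y) \boxtimes Z(y,z) \cong Z(x,z)\,.
\end{equation}
In these terms the net of \cite[Definition 9]{Sch} is
$$
  \A_Z(O_{x,y}) = \End(Z(x,y))\,,
$$
the algebra of bimodule endomorphisms, with inclusions
$T \mapsto 1 \boxtimes T \boxtimes 1$.

Any family of von Neumann algebras with $M_x \subset M_y$ for $x \preceq y$
gives an example. Take the unit isomorphisms of fusion as gluing maps. Then
\begin{equation} \label{inclusions}
  Z(x) = M_x\,, \qquad Z(x,y) = L^2(M_y)\,, \qquad
  \A_Z(O_{x,y}) = M_x' \cap M_y\,.
\end{equation}

\subsection{Interpolation}

\begin{theorem} \label{interpolation}
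  The net $\A_Z$ of a unitary FQFT has the following {\bf interpolation
  property}. Let $x \preceq y \prec z \preceq w$, and let
  $$
    e \in \A_Z(O_{x,z})\,\bar\otimes\, B(\ell^2)\,, \qquad
    f \in \A_Z(O_{y,w})\,\bar\otimes\, B(\ell^2)
  $$
  be projections with $e \leq f$. Then $e \leq p \leq f$ for some projection
  $p \in \A_Z(O_{y,z})\,\bar\otimes\, B(\ell^2)$. In particular
  \begin{equation} \label{intersection}
    \A_Z(O_{x,z}) \cap \A_Z(O_{y,w}) = \A_Z(O_{y,z})\,.
  \end{equation}
\end{theorem}
\proof
We work on $Z(x,w) = Z(x,y)\boxtimes Z(y,z) \boxtimes Z(z,w)$. Let $P$ be the
algebra of right $Z(y)$-linear operators on the first factor, and $Q$ the
algebra of left $Z(z)$-linear operators on the last factor. By (F2), $P'$
consists of the operators $1 \boxtimes b$ with $b$ a left $Z(y)$-linear operator
on $Z(y,w)$. Again by (F2), such an operator commutes with $Q$ exactly if
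$b = c \boxtimes 1$ with $c$ right $Z(z)$-linear, and by faithfulness $c$ is
then left $Z(y)$-linear as well. Hence
\begin{equation} \label{PQ}
  P' \cap Q' = \A_Z(O_{y,z})\,.
\end{equation}
Now $e$ commutes with $Q \otimes 1$ and $f$ commutes with $P \otimes 1$. Let $p$
be the supremum of the projections $(u\otimes 1) e (u\otimes 1)^*$ over all
unitaries $u \in P$. Each of them lies below $f$ and commutes with
$Q \otimes 1$, and their supremum also commutes with $P \otimes 1$. By
(\ref{PQ}), $p$ is as required. The case $e = f$ gives (\ref{intersection}).
\endofproof

This is a version, for overlapping regions, of Schlieder's independence property
\cite{Schl}.

\paragraph{Remark.}
Theorem 1 of \cite{Sch} also asserts a time slice axiom: $\A_Z(O)$ should be
generated by the algebras of any family of double cones in $O$ that covers a
Cauchy surface. This needs further assumptions. Let $N \subset M$ be a subfactor
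of index 2 with basic construction $M_1$. In (\ref{inclusions}) let $M_x$ be
$N$, $M$ or $M_1$ according as $x^1 \leq -1$, $|x^1| < 1$ or $x^1 \geq 1$. Every
double cone of width less than 2 then has the algebra $\C$, while the large ones
around the origin have $N' \cap M_1 = \C^2$. We do not use the time slice axiom
anywhere.

\subsection{Vacuum}

To speak of energy one needs the space of states of a complete Cauchy surface.
Adjoin to $(\R^2,\preceq)$ a least element $-\infty$ and a greatest element
$+\infty$, the two ends of space. Translations fix them.

\begin{definition} \label{vacuumFQFT}
  An {\bf FQFT with vacuum} consists of
  \begin{enumerate}
    \item data $Z(x)$, $Z(x,y)$ and (\ref{gluing}) as above on the enlarged
      ordered set, with $Z(\pm\infty) = \C$;
    \item a translation equivariant structure as in
      \cite[Definition 8]{Sch}: unitary pseudonatural equivalences
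      $f_a : Z \to a^*Z$ and coherent unitary modifications for their
      composites, whose components at $\pm\infty$ are all identities;
    \item a unit vector $\Omega$ in the Hilbert space
      $\cH = Z(-\infty,+\infty)$.
  \end{enumerate}
  The components of the $f_a$ at $-\infty \to +\infty$ form a unitary
  representation $U$ on $\cH$. It is required to be positive and to fix
  $\Omega$.

  The net $\A_Z$ acts on $\cH$ by whiskering. Its restriction to
  $H_0 = [\bigcup_O \A_Z(O)\Omega]$ is the {\bf vacuum net} $\A_Z^0$.
\end{definition}

\begin{definition}
  A {\bf wedge triple} $(M,U,\Omega)$ consists of a von Neumann algebra, a
  positive representation and an invariant unit vector, on one Hilbert space,
  such that $M_a := U(a) M U(a)^*$ is contained in $M$ for $a \in \Wbar$. It is
  a {\bf Borchers triple} if $\Omega$ is cyclic and separating for $M$.
\end{definition}

\begin{lemma} \label{triples}
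  For every FQFT with vacuum there is a wedge triple $(M,U,\Omega)$ on $\cH$
  such that $\A_Z(O_{x,y}) = M_x' \cap M_y$. Every wedge triple arises in this
  way.
\end{lemma}
\proof
On $\cH = Z(-\infty,x)\boxtimes Z(x,+\infty)$ put
$M_x = \End(Z(-\infty,x))\boxtimes 1$. These algebras increase with $x$, by
associativity of gluing. By (F2) we have
$M_y' = 1 \boxtimes \End(Z(y,+\infty))$. So (\ref{PQ}), applied to
$-\infty \preceq x \prec y \preceq +\infty$, gives
$M_x' \cap M_y = \A_Z(O_{x,y})$. Pseudonaturality expresses $U(a)$ as the
composite
$$
  Z(-\infty,x)\boxtimes Z(x,+\infty)
  \cong Z(-\infty,x)\boxtimes f_a(x) \boxtimes Z(x+a,+\infty)
  \cong Z(-\infty,x+a)\boxtimes Z(x+a,+\infty)
$$
of a unitary $1 \boxtimes v$ and a unitary $v' \boxtimes 1$. Hence
$U(a) M_x U(a)^* \subset M_{x+a}$. The same for $-a$ gives equality, and we take
$M = M_0$.

Conversely, given a wedge triple on $\cH$, use (\ref{inclusions}) with
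$M_{-\infty} = \C$, and let $Z(x,+\infty)$ be $\cH$ as a left $M_x$-module. The
isomorphisms $\Ad U(a) : M_x \to M_{x+a}$, the unitaries that they induce on
standard forms, and the unitaries $U(a)$ on $\cH$ preserve all these data and
compose strictly. They provide the equivariant structure.
\endofproof

In particular $\A_Z^0$ is a Haag-Kastler net. The last step of the proof applies
equally to any unitary representation of the Poincar\'e group under which the
$M_x$ are covariant.

\section{The main point: extended FQFT from AQFT} \label{mainpoint}

\begin{theorem} \label{main}
  For a Haag-Kastler net $\A$ the following are equivalent.
  \begin{enumerate}
    \item[(i)] $\A$ is unitarily equivalent to the vacuum net of an FQFT with
      vacuum.
    \item[(ii)] $\A$ is modular covariant and $\A = \A^\sol$.
  \end{enumerate}
  If they hold, then for every $m > 0$ the FQFT $Z$ can be chosen such that
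  \begin{enumerate}
    \item[(a)] the restriction $\A_Z \to \A_Z^0$ is an isomorphism, so that
      $\A_Z \cong \A$;
    \item[(b)] $Z$ is equivariant under the proper orthochronous Poincar\'e
      group;
    \item[(c)] the mass operator is at least $m$ on $\cH \ominus H_0$;
    \item[(d)] the algebras $Z(x)$ are factors if $L_0$ is a factor.
  \end{enumerate}
\end{theorem}

In one direction the space $\cH$ is itself the soliton that is needed. In the
other direction we regard a soliton as a bimodule over the wedge algebra and
adjoin to that algebra free fields which create the soliton. An element of the
dual net will commute with these fields exactly if its two extensions agree.

\subsection{From FQFT to solitons}

\noindent Proof of (i) $\Rightarrow$ (ii). \hspace{4pt}
Let $(M,U,\Omega)$ be the wedge triple of $Z$. We first reduce to the case of a
Borchers triple. Let $p \in M$ and $q \in M'$ be the projections onto
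$[M'\Omega]$ and $[M\Omega]$. By (M1) they commute with $U$. So $p \in M_x$ and
$q \in M_x'$ for all $x$. On $pq\cH$ the algebra $\tilde M = pMpq$ has commutant
$qM'qp$, and $\Omega$ is cyclic for both. Thus $(\tilde M,U,\Omega)$ is a
Borchers triple on $pq\cH$. For $x \prec y$ the algebras $M_x$ and $M_y'$
commute, so their products span a weakly dense subspace of $M_x \vee M_y'$. It
follows that the reduction of $M_x \vee M_y'$ by its projection $pq$ is
$\tilde M_x \vee \tilde M_y'$. Taking commutants,
$$
  \tilde M_x' \cap \tilde M_y = (M_x' \cap M_y)\big|_{pq\cH}\,.
$$
The two triples therefore have the same vacuum net, and we may assume that
$\Omega$ is cyclic and separating for $M$.

Write $\A = \A^0_Z$. Let $\hat L_y \subset M_y$ and $\hat R_x \subset M_x'$ be
the wedge algebras generated by $\A_Z$ on $\cH$. Since $\Omega$ is separating
for them, restriction to $H_0$ maps them isomorphically onto $L_y$ and $R_x$.
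The inverse isomorphisms are the extensions $\pi^L$, $\pi^R$ of a soliton $\pi$
of $\A$ on $\cH$. If $T \in \A^\pi(O_{x,y})$, then $\pi^L(T) = \pi^R(T)$ lies in
$M_y \cap M_x' = \A_Z(O_{x,y})$ and restricts to $T$. Hence $\A^\pi = \A$, and
so $\A^\sol = \A$.

By (M3) the modular group of $(M,\Omega)$ maps $M_x$ onto $M_{\Lambda_t x}$,
hence $\A_Z(O)$ onto $\A_Z(\Lambda_t O)$. In particular it preserves
$\hat L_0$. By (M2) it restricts on $H_0 = [\hat L_0\Omega]$ to the modular
group of $L_0$. So $\A$ is modular covariant.
\endofproof

\subsection{Poincar\'e bimodules}

In this subsection and the next, $(N,U,\Omega)$ is any Borchers triple on a
Hilbert space $H$, with modular objects $\Delta,J$. As before we write
$\alpha_a = \Ad U(a)$ and $\sigma_t = \Ad \Delta^{it}$.

\begin{definition}
  A {\bf Poincar\'e bimodule} is a Hilbert space $K$ with commuting normal
  representations $\lambda$ of $N$ and $\rho$ of $N'$, a positive representation
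  $U_K$, and a standard subspace $\sH_K$ whose modular objects $\Delta_K,J_K$
  satisfy Borchers' relations (\ref{borchers}) with $U_K$. For $n \in N$,
  $n' \in N'$, $a \in \Wbar$ and $t \in \R$ we require
  \begin{align*}
    U_K(a)\lambda(n)U_K(a)^* &= \lambda(\alpha_a(n))\,, &
    U_K(a)^*\rho(n')U_K(a) &= \rho(\alpha_{-a}(n'))\,,\\
    \Delta_K^{it}\lambda(n)\Delta_K^{-it} &= \lambda(\sigma_t(n))\,, &
    J_K \lambda(n) J_K &= \rho(JnJ)\,.
  \end{align*}
\end{definition}

By (M3), $H$ is an example. For $x \in \Wbar$, the formula
$\rho_x(T) = U_K(x)\rho(\alpha_{-x}(T))U_K(x)^*$ extends $\rho$ to $N_x'$. In
analogy with definition \ref{soliton} put
$$
  E_K(x) = \{T \in N_x' \cap N \;|\; \lambda(T) = \rho_x(T)\}\,.
$$
We shall use the following spaces of bounded operators $H \to K$:
\begin{align*}
  \cX &= \{\xi \;|\; \xi n' = \rho(n')\xi \mbox{ for all } n' \in N'\}\,, &
  \cX_\R &= \{\xi \in \cX \;|\; \xi\Omega \in \sH_K\}\,,\\
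  \cY &= \{\zeta \;|\; \zeta n = \lambda(n)\zeta \mbox{ for all } n \in N\}\,, &
  \cY_\R &= \{\zeta \in \cY \;|\; \zeta\Omega \in \sH_K'\}\,.
\end{align*}
The map $\xi \mapsto J_K \xi J$ exchanges the two rows. The maps
$\xi \mapsto \Delta_K^{it}\xi\Delta^{-it}$ preserve all four spaces.

\begin{lemma} \label{crossing}
  \begin{enumerate}
    \item $\cX_\R\Omega$ is dense in $\sH_K$, and $\cY_\R\Omega$ is dense in
      $\sH_K'$.
    \item For $\xi \in \cX_\R$ and $\zeta \in \cY_\R$ we have
      $\xi^*\zeta = \zeta^*\xi$.
    \item For $\xi \in \cX$ and $a \in \Wbar$ put $\xi_a = U_K(a)\xi U(a)^*$.
      Then $\xi_a T = \rho_a(T)\xi_a$ for $T \in N_a'$, so that
      $\xi_a \in \cX$. If $\xi \in \cX_\R$, then $\xi_a \in \cX_\R$.
  \end{enumerate}
\end{lemma}
\proof
1. A vector $k$ lies in $\cY\Omega$ exactly if
$\|\lambda(n)k\| \leq C\|n\Omega\|$ for some $C$ and all $n \in N$, and
similarly for $\cX\Omega$. We first show that $D = \cX\Omega \cap \cY\Omega$ is
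dense in $K$.

Let $k \in K$. On $N$ consider the faithful normal functionals
$\varphi = \langle\Omega,\cdot\,\Omega\rangle$ and
$\psi = \varphi + \langle k,\lambda(\cdot)k\rangle$, and on $N \otimes M_2(\C)$
the functional $\theta(z) = \varphi(z_{11}) + \psi(z_{22})$. Averaging
$1 \otimes e_{12}$ over the modular group of $\theta$ with narrow Gaussians
gives entire elements $c_j \otimes e_{12}$, where the $c_j \in N$ are
contractions tending strongly to $1$. For an entire element $b$ there is a
constant $C$ with $\theta(b^*zb) \leq C\theta(z)$ for all $z \geq 0$. With
$z = n^*n \otimes e_{11}$ this gives
$$
  \|\lambda(n)\lambda(c_j)k\|^2 \leq \psi(c_j^*n^*nc_j) \leq C_j\|n\Omega\|^2\,.
$$
So $\lambda(c_j)k \in \cY\Omega$. In the same way there are contractions
$c_j' \in N'$, tending strongly to $1$, with $\rho(c_j')k \in \cX\Omega$. Since
$\lambda(N)$ preserves $\cX\Omega$ and $\rho(N')$ preserves $\cY\Omega$, the
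vectors $\lambda(c_j)\rho(c_j')k$ lie in $D$. They tend to $k$.

The space $D$ is invariant under $J_K$, under $\Delta_K^{it}$, and under
$\int g(t)\Delta_K^{it}\,dt$ for every $g \in L^1(\R)$. Let $D_0$ be spanned by
the Gaussian averages of vectors of $D$. It is dense, invariant under
$\Delta_K^{it}$ and contained in the domain of $\Delta_K^{1/2}$. So it is a core
for $S_K = J_K\Delta_K^{1/2}$. Also $S_K D_0 \subset D$, because
$\Delta_K^{1/2}$ only replaces a Gaussian by a complex translate of it. Hence
$(1+S_K)D_0$ lies in $\cX_\R\Omega$ and is dense in $\sH_K$. Applying $J_K$
gives the claim for $\cY_\R$.

2. Put $k = \xi\Omega$. For $\sigma$-entire $m,n \in N$ let
$v(m,n) = \lambda(m^*)\xi n\Omega$. From $n\Omega = J\sigma_{-i/2}(n^*)J\Omega$
we get
$$
  v(m,n) = \lambda(m^*)\,J_K\lambda(\sigma_{-i/2}(n^*))J_K\,k\,.
$$
This vector lies in the domain of $\Delta_K^{1/2}$. Using
$\Delta_K^{1/2}J_K = J_K\Delta_K^{-1/2}$ and $\Delta_K^{-1/2}J_Kk = k$ we find
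$$
  S_K\,v(m,n) = J_K\lambda(\sigma_{-i/2}(m^*))J_K\,\lambda(n^*)\,k = v(n,m)\,.
$$
Since $\zeta\Omega \in \sH_K'$, we have
$\langle\zeta\Omega,v\rangle = \langle S_Kv,\zeta\Omega\rangle$ for every $v$ in
the domain of $S_K$. Therefore
$$
  \langle m\Omega,\zeta^*\xi\, n\Omega\rangle
  = \langle\zeta\Omega,v(m,n)\rangle
  = \langle v(n,m),\zeta\Omega\rangle
  = \langle m\Omega,\xi^*\zeta\, n\Omega\rangle\,.
$$

3. The intertwining relation follows from the definition of $\rho_a$. If
$\xi\Omega \in \sH_K$, then $\xi_a\Omega = U_K(a)\xi\Omega \in \sH_K$ by (M4).
\endofproof

The last step is where positivity of the energy in $K$ is used.

\subsection{The wedge algebra of a Poincar\'e bimodule}

Identify $H$ with $L^2(N)$, and let $n \in N$ act on $K$ from the right by
$\rho(Jn^*J)$. Form the Fock space
$$
  \cF = H \oplus K \oplus (K\boxtimes K) \oplus \cdots
      = \bigoplus_{k \geq 0} K^{\boxtimes k}\,.
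$$
We keep the letters $\lambda$ and $\rho$ for the actions of $N$ on the first and
of $N'$ on the last factor. For $\xi \in \cX$ and $\zeta \in \cY$ there are the
left and right creation operators
$$
  \ell(\xi) = \xi\boxtimes 1 : H \boxtimes K^{\boxtimes k} \to K^{\boxtimes(k+1)}\,,
  \qquad
  r(\zeta) = 1 \boxtimes \zeta : K^{\boxtimes k}\boxtimes H \to K^{\boxtimes(k+1)}\,.
$$
By (F1) they are bounded operators on $\cF$, and for $\xi,\eta \in \cX$ and
$n \in N$
\begin{equation} \label{creation}
  \ell(\xi)^*\ell(\eta) = \lambda(\xi^*\eta)\,, \qquad
  \lambda(n)\ell(\xi) = \ell(\lambda(n)\xi)\,, \qquad
  \ell(\xi)\lambda(n) = \ell(\xi n)\,.
\end{equation}
Put $s(\xi) = \ell(\xi)+\ell(\xi)^*$ and $d(\zeta) = r(\zeta)+r(\zeta)^*$, and
define
$$
  M = \big(\lambda(N)\cup\{s(\xi) \;|\; \xi \in \cX_\R\}\big)''\,.
$$

\begin{proposition} \label{fock}
  The commutant $M'$ contains $\rho(N')$ and $d(\zeta)$ for all
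  $\zeta \in \cY_\R$. There is a representation $\hat U$ of the translations on
  $\cF$, preserving each summand and extending $U \oplus U_K$, such that
  $(M,\hat U,\Omega)$ is a Borchers triple. For $a \in \Wbar$ the algebra $M_a$
  is generated by $\lambda(N_a)$ and the $s(\xi_a)$ with $\xi \in \cX_\R$.
\end{proposition}
\proof
\emph{The commutant.} The operators $\ell(\xi)$ commute with $\rho(N')$, and the
$r(\zeta)$ commute with $\lambda(N)$. By the exchange law, $\ell(\xi)$ commutes
with $r(\zeta)$, and $\ell(\xi)^*$ commutes with $r(\zeta)$ on
$K^{\boxtimes k}$ for $k \geq 1$. On $H$ the latter commutator is $\xi^*\zeta$.
So $[s(\xi),d(\zeta)]$ vanishes on $\cF \ominus H$ and equals
$\xi^*\zeta-\zeta^*\xi$ on $H$. For $\xi \in \cX_\R$ and $\zeta \in \cY_\R$ this
is zero by lemma \ref{crossing}.

\emph{Cyclicity.} Suppose that the ranges of a family of $\xi \in \cX$ span a
dense subspace of $K$. Then the spaces $\ell(\xi)K^{\boxtimes k}$ span a dense
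subspace of $K^{\boxtimes(k+1)}$: the supports of the $\xi\xi^*$ have supremum
$1$, and $b \mapsto b\boxtimes 1$ is a normal homomorphism. By lemma
\ref{crossing} this applies to $\cX_\R$. Induction on $k$ now shows that
$K^{\boxtimes k} \subset [M\Omega]$. The same argument with $\cY_\R$ shows that
$\Omega$ is cyclic for $M'$.

\emph{Translations.} For $a \in \Wbar$ we construct, by induction on $k$,
unitaries $\hat U(a)$ on $K^{\boxtimes k}$ with
\begin{equation} \label{translations}
  \hat U(a)\lambda(n) = \lambda(\alpha_a(n))\hat U(a)\,, \qquad
  \hat U(a)\ell(\xi) = \ell(\xi_a)\hat U(a)
  \qquad (n \in N,\ \xi \in \cX)\,.
\end{equation}
On $H$ take $U(a)$. Given $\hat U(a)$ on $K^{\boxtimes k}$, use the second
equation as the definition on $K^{\boxtimes(k+1)}$. It defines an isometry, by
(\ref{creation}), the first equation on $K^{\boxtimes k}$, and
$\xi_a^*\eta_a = \alpha_a(\xi^*\eta)$. The isometry is onto, because the ranges
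of the $\xi_a$ span a dense subspace of $K$. The first equation on
$K^{\boxtimes(k+1)}$ follows from $(\lambda(n)\xi)_a = \lambda(\alpha_a(n))\xi_a$.
On $K$ we recover $U_K(a)$.

The same induction gives $\hat U(a)\hat U(b) = \hat U(a+b)$. It also gives
strong continuity, since $a \mapsto \ell(\xi_a)$ is strongly continuous by
(\ref{creation}) and normality of $\lambda$. So $\hat U$ extends to a strongly
continuous representation of $\R^2 = \Wbar-\Wbar$. Equations
(\ref{translations}) give the description of $M_a$, and lemma \ref{crossing}
then gives $M_a \subset M$.

\emph{Modular objects.} Let $\hat\Delta,\hat J$ be those of the standard
subspace $\sH = \overline{M_{\rm sa}\Omega}$. In $\cF_1 = H \oplus K$ consider
the standard subspace $\sH_1 = \overline{N_{\rm sa}\Omega}\oplus\sH_K$, and let
$\sH_1'$ be its symplectic complement there. Since $s(\xi)\Omega = \xi\Omega$
and $d(\zeta)\Omega = \zeta\Omega$, lemma \ref{crossing} gives
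$\sH_1 \subset \sH$ and $\sH_1' \subset \sH'$. By the second inclusion, the
orthogonal projection onto $\cF_1$ maps $\sH$ into $\sH_1$. By the first, this
projection therefore reduces the Tomita operator of $\sH$, with restriction the
Tomita operator of $\sH_1$. So $\hat\Delta^{it}$ and $\hat J$ restrict on
$\cF_1$ to $\Delta^{it}\oplus\Delta_K^{it}$ and $J \oplus J_K$.

\emph{Positivity.} A unitary $V$ with $V\Omega = \Omega$ and $VMV^* \subset M$
is determined by its restriction to $\cF_1$. Indeed, each of our generators $g$
of $M$ has $g\Omega \in \cF_1$, the element $VgV^*$ of $M$ is determined by the
vector $Vg\Omega$, and $\Omega$ is cyclic. For $a \in \Wbar$ the operators
$$
  \hat\Delta^{it}\hat U(a)\hat\Delta^{-it}\,, \qquad \hat U(\Lambda_ta)\,, \qquad
  \hat J\hat U(-a)\hat J\,, \qquad \hat U(a)
$$
are unitaries of this kind. The first two agree on $\cF_1$, and so do the last
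two. Hence the relations (\ref{borchers}) hold on $\cF$, first for
$a \in \Wbar$ and then for all $a$. Since $\hat U(a)\sH \subset \sH$ for
$a \in \Wbar$, (M4) shows that $\hat U$ is positive.
\endofproof

\begin{proposition} \label{relcomm}
  Let $K_0$ be a Poincar\'e bimodule whose space $\cX_\R$ contains an isometry,
  and let $K$ be the direct sum of countably infinitely many copies of $K_0$.
  Then
  $$
    M_x' \cap M = \lambda(E_{K_0}(x)) \qquad \mbox{for all } x \in \Wbar\,.
  $$
\end{proposition}
\proof
Note that $E_{K_0}(x) = E_K(x)$ is a $*$-algebra. For $t$ in it and
$\xi \in \cX$ we have $\lambda(t)\xi_x = \rho_x(t)\xi_x = \xi_xt$. By
(\ref{creation}), both $\lambda(t)$ and $\lambda(t)^*$ commute with
$\ell(\xi_x)$. They also commute with $\lambda(N_x)$. So
$\lambda(t) \in M_x'\cap M$.

Conversely, let $T \in M_x' \cap M$. We claim that $T\Omega \in H$. The space
$K^{\boxtimes k}$ is a direct sum of copies of $K_0^{\boxtimes k}$, labelled by
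words of length $k$ in the natural numbers. Let $P_j$ be the projection onto the
words of length at least 2 that begin with $j$, and $Q$ the projection onto
$\cF \ominus H$. A superscript $(j)$ on a map $H \to K_0$ will denote its
composite with the $j$-th inclusion $K_0 \to K$.

Let $\xi : H \to K_0$ be the given isometry and $\eta = \xi_x$. Let
$\varepsilon > 0$. By lemma \ref{crossing} for $K_0$ there are
$\zeta_1,\zeta_2 \in \cY_\R$ with
$\|\eta\Omega-\zeta_1\Omega-i\zeta_2\Omega\| < \varepsilon$. The operators
$$
  D_j = s(\eta^{(j)})-d(\zeta_1^{(j)})-i\,d(\zeta_2^{(j)})
$$
are uniformly bounded and satisfy $\|D_j\Omega\| < \varepsilon$. They commute
with $T$, because the first term lies in $M_x$ and the others lie in $M'$.
Therefore
$$
  \|D_jT\Omega\| \leq \varepsilon\|T\|\,.
$$
If a vector $\Psi$ involves only finitely many words, none of which contains
$j$, then $P_jD_j\Psi = \ell(\eta^{(j)})Q\Psi$. This has norm $\|Q\Psi\|$, since
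$\eta$ is an isometry. By uniform boundedness,
$\lim_j\|P_jD_j\Psi\| = \|Q\Psi\|$ for every $\Psi \in \cF$. Taking
$\Psi = T\Omega$ gives $\|QT\Omega\| \leq \varepsilon\|T\|$, and the claim
follows.

The compression $t$ of $T$ to $H$ commutes with $N'$, so $t \in N$. By the claim
$\lambda(t)\Omega = T\Omega$, hence $T = \lambda(t)$. As $T$ commutes with
$\lambda(N_x)$, we have $t \in N_x'$. Finally, for every $\xi$ in the space
$\cX_\R$ of $K$,
$$
  \lambda(t)\xi_x\Omega = T s(\xi_x)\Omega = s(\xi_x)T\Omega
  = \xi_xt\Omega = \rho_x(t)\xi_x\Omega\,.
$$
The vectors $\xi_x\Omega = U_K(x)\xi\Omega$ span a dense subspace of $K$. So
$t \in E_K(x)$.
\endofproof

\subsection{From solitons to FQFT}

\noindent Proof of (ii) $\Rightarrow$ (i) and of (a)--(d). \hspace{4pt}
Put $N = L_0$, so that $N_x = L_x$ and $N_x' = R_x$. Choose a soliton $\pi$ with
$\A^\pi = \A$. We turn it into a Poincar\'e bimodule in three steps, and then
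apply the two propositions.

\emph{Boosts.} On $K_1 = L^2(\R,K_\pi)$ define
$$
  (\pi_1(T)f)(s) = \pi(\sigma_{-s}(T))f(s)\,, \quad
  (U_1(a)f)(s) = U_\pi(\Lambda_{-s}a)f(s)\,, \quad
  (V(t)f)(s) = f(s-t)\,.
$$
By modular covariance $(\pi_1,U_1)$ is a soliton. Its extensions $\pi_1^L$ and
$\pi_1^R$ are given by the same formula with $\pi^L$ and $\pi^R$ in place of
$\pi$. The unitaries $V(t)$ implement $\sigma_t$ in both, and
$V(t)U_1(a)V(t)^* = U_1(\Lambda_ta)$. If $\pi_1^L(T) = \pi_1^R(T)$, then the
strongly continuous functions $\pi^L(\sigma_{-s}(T))$ and
$\pi^R(\sigma_{-s}(T))$ of $s$ coincide, in particular at $s = 0$. Hence
$\A^{\pi_1} = \A$.

\emph{Reflection.} Let bars denote conjugate Hilbert spaces and operators. On
$K_2 = K_1 \oplus \overline{K_1}$ put
\begin{align*}
  \lambda(n) &= \pi_1^L(n)\oplus\overline{\pi_1^R(JnJ)}\,, &
  \rho(n') &= \pi_1^R(n')\oplus\overline{\pi_1^L(Jn'J)}\,,\\
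  U_{K_2}(a) &= U_1(a)\oplus\overline{U_1(-a)}\,, &
  \Delta_{K_2}^{it} &= V(t)\oplus\overline{V(t)}\,,
\end{align*}
and $J_{K_2}(k \oplus \bar l) = l \oplus \bar k$. By (\ref{borchers}) on $H$,
this is a Poincar\'e bimodule. We claim that
\begin{equation} \label{equalizer}
  E_{K_2}(x) = \A(O_{x,0}) \qquad \mbox{for all } x \in W\,.
\end{equation}
On the summand $K_1$ we have $\lambda = \pi_1^L$ and $\rho_x = \pi_1^R$, which
gives the inclusion $\subset$. For the other inclusion let
$T \in \A(O_{x,0})$. We must show that $\lambda(T) = \rho_x(T)$ also holds on
$\overline{K_1}$.

Take $\xi \in \cX_\R$ and $\zeta \in \cY_\R$. Write $(\eta_1,\eta_2)$ and
$(\zeta_1,\zeta_2)$ for the components of $\xi_x$ and $\zeta$. The unitary which
multiplies the two summands by $i$ and $-i$ commutes with all the structure of
$K_2$, including $J_{K_2}$. So $(i\eta_1,-i\eta_2)$ lies in $\cX_\R$, as does
$(\eta_1,\eta_2)$. Lemma \ref{crossing} gives
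$$
  \pm\eta_1^*\zeta_1+\eta_2^*\zeta_2 = \zeta_1^*\eta_1\pm\zeta_2^*\eta_2
$$
for both signs, hence $\eta_2^*\zeta_2 = \zeta_1^*\eta_1$. The right side
commutes with $T$, because
$$
  \zeta_1^*\eta_1T = \zeta_1^*\,\pi_1^R(T)\,\eta_1
  = \zeta_1^*\,\pi_1^L(T)\,\eta_1 = T\zeta_1^*\eta_1\,.
$$
Therefore
$\eta_2^*(\lambda(T)-\rho_x(T))\zeta_2 = \eta_2^*\zeta_2T-T\eta_2^*\zeta_2 = 0$.
The ranges of the operators $\eta_2$ span a dense subspace of $\overline{K_1}$,
and so do those of the operators $\zeta_2$. This proves (\ref{equalizer}).

\emph{Mass.} Let $\mathfrak{h}$ be the one-particle space of the free neutral
scalar field of mass $m$, with its translations and its standard subspace for
$W$. Put
$$
  K_0 = (H \oplus K_2)\otimes\mathfrak{h}\,,
$$
where $\lambda$ and $\rho$ act on the first factor, and the translations and
modular objects are tensor products. This is a Poincar\'e bimodule with
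$E_{K_0}(x) = E_{K_2}(x)$. For a unit vector $h$ in the standard subspace of
$\mathfrak{h}$, the map $\psi \mapsto (\psi\oplus 0)\otimes h$ is an isometry in
$\cX_\R$.

\emph{The FQFT.} Propositions \ref{fock} and \ref{relcomm} give a Borchers
triple $(M,\hat U,\Omega)$ on $\cF$ with $M_x'\cap M = \lambda(\A(O_{x,0}))$ for
$x \in W$. Let $Z$ be the FQFT of lemma \ref{triples}. Then
$$
  \A_Z(O_{x,y}) = \hat U(y)\,\lambda(\A(O_{x-y,0}))\,\hat U(y)^*\,.
$$
This algebra leaves $H$ invariant and restricts there isomorphically to
$\A(O_{x,y})$. So $H_0 = H$, and (i) and (a) hold. The unitaries
$\hat U(a)\hat\Delta^{it}$ give (b).

For (c), write $K = \tilde K\otimes\mathfrak{h}$, where $\tilde K$ is a sum of
copies of $H \oplus K_2$. Then
$K^{\boxtimes k} = \tilde K^{\boxtimes k}\otimes\mathfrak{h}^{\otimes k}$, and by
(\ref{translations}) the translations act as a tensor product. On the first
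factor they are positive, by proposition \ref{fock} for $\tilde K$. On the
second the mass is at least $km$. This gives (c).

Finally, proposition \ref{relcomm} with $x = 0$ embeds the centre of $M$ into
that of $N$, which gives (d).
\endofproof

\begin{corollary}
  Let $\A$ be modular covariant. Among the Haag-Kastler nets between $\A$ and
  $\A^d$ which are vacuum nets of FQFTs there is a smallest one, namely
  $\A^\sol$.
\end{corollary}
\proof
All nets $\B$ between $\A$ and $\A^d$ have the same wedge algebras. If $\pi$ is
a soliton of $\A$, then so is $\pi\circ\sigma_t$. Hence $\A^\sol$ is a modular
covariant Haag-Kastler net. Each soliton of $\A$ extends by $\pi^L = \pi^R$ to
one of $\A^\sol$, so $(\A^\sol)^\sol = \A^\sol$ and theorem \ref{main} applies.
Solitons of $\B$ restrict to solitons of $\A$, so $\B = \B^\sol$ implies
$\B \supset \A^\sol$.
\endofproof

\section{Examples} \label{examples}

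\subsection{Haag dual nets}

If $\A$ is modular covariant and $\A = \A^d$, then the triple $(L_0,U,\Omega)$
already realizes it, with $\cH = H_0$. Conversely, suppose that $H_0 = \cH$ for
some FQFT with vacuum. Then $\Omega$ is cyclic for $L_0 \subset M$ and for
$R_0 \subset M'$. By (M3) and (M2) both inclusions are equalities, and $\A_Z$ is
Haag dual. This is the situation of \cite{Bor}. For all other nets, states
outside the vacuum sector cannot be avoided.

\subsection{Conformal nets}

The coordinates $\theta_\pm = 2\arctan(x^1\pm x^0)$ identify Minkowski space
with the square $(-\pi,\pi)^2$, and $\preceq$ with the product order. A
\emph{diamond} is a product of two open intervals in $\R$ of length less than
$2\pi$. Double cones and wedges are diamonds. Let $\mathcal{D}$ be the group of
increasing diffeomorphisms of $\R$ that commute with the shift by $2\pi$, and
let $G \subset \mathcal{D}$ be the universal cover of the M\"obius group.

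By a \emph{conformal net} (compare \cite[Section 2]{KL}) we mean a Haag-Kastler
net which extends to an increasing family of von Neumann algebras on all
diamonds, covariant under a strongly continuous projective unitary
representation $U$ of $\mathcal{D}\times\mathcal{D}$. On $G\times G$, $U$ is to
be a unitary representation that fixes $\Omega$ and extends the translations.
Moreover $U(g)$ is to commute with $\A(O)$ whenever $g$ fixes the diamond $O$
pointwise. Conformal nets are modular covariant \cite{BGL93,KL}.

\begin{theorem} \label{conformal}
  Every conformal net is the vacuum net of an FQFT with vacuum, which can be
  chosen as in (a)--(d) of theorem \ref{main}.
\end{theorem}
\proof
Let $j$ be the map $\theta \mapsto \theta/2$ in both coordinates. For a diamond
$O$ choose $g \in \mathcal{D}\times\mathcal{D}$ that agrees with $j$ on $O$. The
isomorphism $\Ad U(g) : \A(O) \to \A(jO)$ does not depend on the choice. So
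these isomorphisms define a representation $\pi$ of the net. It is normal on
wedges, because wedges are diamonds.

We have $j(G\times G)j^{-1} \subset \mathcal{D}\times\mathcal{D}$. The group
$G\times G$ is simply connected and semisimple. So by Bargmann's theorem
\cite{Bar} the projective representation $g \mapsto U(jgj^{-1})$ lifts to a
unitary representation $U_\pi$ of $G\times G$. By construction its translations
implement those of $\A$ in $\pi$.

To see that they are positive, consider any unitary representation of $G$. On
smooth vectors, twice the generator of rotations is $P+P'$, where $P$ generates
translations and $P'$ is conjugate to $P$. Dilations conjugate this sum to
$e^tP+e^{-t}P'$. Hence the generator of rotations is bounded below (above) if
and only if $P$ is positive (negative). In each factor of $G\times G$, the
generator of rotations for $U_\pi$ is half of that for $U$, plus a constant. So
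the generators of lightlike translations have the same signs for $U_\pi$ as for
$U$. Thus $\pi$ is a soliton.

Let $T \in \A^\pi(O_{x,y})$. The operator $S = \pi^L(T) = \pi^R(T)$ is localized
in each of the two diamonds
$$
  j(y+W) = \prod_\pm\left(-\tfrac{\pi}{2},\tfrac{\theta_\pm(y)}{2}\right), \qquad
  j(x-W) = \prod_\pm\left(\tfrac{\theta_\pm(x)}{2},\tfrac{\pi}{2}\right).
$$
For small $\varepsilon > 0$ there is $g \in \mathcal{D}\times\mathcal{D}$ which
fixes the second pointwise and maps the first onto
$$
  O_\varepsilon = \prod_\pm\left(\tfrac{\theta_\pm(x)}{2}-\varepsilon,
  \tfrac{\theta_\pm(y)}{2}\right).
$$
Hence $S = U(g)SU(g)^* \in \A(O_\varepsilon)$. Choose
$g_\varepsilon \in G\times G$, tending to the identity as $\varepsilon \to 0$,
with $g_\varepsilon O_\varepsilon = jO_{x,y}$. Then $S$ is the strong limit of
the operators $U(g_\varepsilon)SU(g_\varepsilon)^*$. So it lies in
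$\A(jO_{x,y}) = \pi^L(\A(O_{x,y}))$. Since $\pi^L$ is injective,
$T \in \A(O_{x,y})$. Therefore $\A^\sol = \A$, and theorem \ref{main} applies.
\endofproof

\paragraph{Remark.}
The theorem covers the Virasoro nets with central charge $c > 1$, which are not
Haag dual on Minkowski space \cite{BSM}. For chiral nets the soliton used here
is the square root soliton of Longo and Xu \cite{LX}, and positivity of the
energy for chiral solitons is known in general \cite{DIT}.

\subsection{Fixed point nets}

\begin{proposition}
  Let $\B$ satisfy the conditions of theorem \ref{main}. Let $\Gamma$ be any
  group of unitaries which fix $\Omega$, commute with $U$ and normalize each
  $\B(O)$. Then the fixed point net, restricted to the subspace that it
  generates from $\Omega$, satisfies these conditions too.
\end{proposition}
\proof
Call the restricted net $\A$. The group $\Gamma$ commutes with the modular group
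of the wedge algebra of $\B$. So $\A$ is modular covariant by (M2). The vacuum
representation of $\B$ is a soliton $\iota$ of $\A$, whose extensions take
values in the $\Gamma$-invariant parts of the wedge algebras of $\B$. For each
soliton $\pi$ of $\B$, also $\pi\circ\iota$ is a soliton of $\A$. If
$T \in \A^\sol(O)$, then $\iota^L(T) = \iota^R(T)$ is therefore a
$\Gamma$-invariant element of $\B^\sol(O) = \B(O)$. It restricts to $T$, so
$T \in \A(O)$.
\endofproof

\subsection{A net which comes from no unitary FQFT}

Let $\B$ be the net of the free massive scalar field on $\R^3$. Regard $\R^2$ as
the plane $x^2 = 0$, and for a double cone $O \subset \R^2$ let $\tilde O$ be
the double cone in $\R^3$ with the same two tips. Then $\A(O) = \B(\tilde O)$ is
a Haag-Kastler net with $L_0 = \B(W\times\R)$. It is modular covariant by
\cite{BW}.

\begin{proposition}
  This net is not isomorphic to $\A_Z$ for any unitary FQFT $Z$, nor is it the
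  vacuum net of an FQFT with vacuum.
\end{proposition}
\proof
Let $x,y,z,w$ be the points at time zero with spatial coordinates $-2,-1,1,2$.
The bases of $\tilde O_{x,z}$ and $\tilde O_{y,w}$ are the discs of radius $3/2$
about $(\mp 1/2,0)$. The base of $\tilde O_{y,z}$ is the unit disc. The point
$(0,6/5)$ lies in the first two discs and outside the closure of the third. The
algebra of a small double cone about this point therefore lies in
$\A(O_{x,z})\cap\A(O_{y,w})$ and commutes with $\A(O_{y,z})$. It is not abelian,
so it is not contained in $\A(O_{y,z})$. This contradicts (\ref{intersection}).
The second claim follows from the first and (a) of theorem \ref{main}.
\endofproof

\subsection{Interpolation does not suffice}

One might hope to replace the condition $\A = \A^\sol$ in theorem \ref{main} by
the interpolation property, which refers to bounded regions only. This is not
possible.

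Let $\B$ be the $U(1)$-current in the coordinate $u = x^0+x^1$. So $\B(O)$ is
generated by the Weyl operators $w(f)$ of real test functions $f$ supported in
the $u$-interval of $O$. The symplectic form is a multiple of $\int fg'$. Both
this form and the one-particle norm are invariant under dilations
$f \mapsto f(\cdot/R)$. The net is modular covariant and Haag dual
\cite{BSM,GLW}. The shifts
$$
  w(f) \mapsto e^{ic\int f}w(f)\,, \qquad c \in \R\,,
$$
are implemented on each $\B(O)$ by Weyl operators and define automorphisms of
the net. Let $\A \subsetneq \B$ be their fixed point net. It contains $w(f)$
whenever $\int f = 0$; compare the derivative of the current in \cite{GLW}.

\begin{proposition}
  The net $\A$ is modular covariant and has the interpolation property, but
  $\A^\sol = \B \neq \A$.
\end{proposition}
\proof
For a test function $h$ supported away from $0$, the functions
$R^{-1}h(\cdot/R)$ keep their integral, move to infinity and tend to zero in
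norm as $R \to \infty$. Subtracting them from a given $f$ shows that $\A$ has
the same wedge algebras as $\B$. Dilations normalize the group of shifts. So
$\A$ is a modular covariant Haag-Kastler net with $\A^d = \B$.

By theorem \ref{interpolation}, $\B$ has the interpolation property. Given
projections $e \leq f$ for $\A$ as in that theorem, let $p$ be the smallest
projection in $\B(O_{y,z})\,\bar\otimes\,B(\ell^2)$ above $e$. Then $p \leq f$,
and $p$ is shift invariant. So $\A$ has the interpolation property.

Let $\pi$ be a soliton of $\A$. Let $V(s) = e^{isP}$, $P \geq 0$, be its
translations along $u$, and write $f_s = f(\cdot-s)$. The unitary
$\pi^L(w(f))\pi^R(w(f))^*$ does not change when a function with integral zero is
added to $f$. It thus depends only on $q = \int f$; call it $Y_q$. It is
strongly continuous in $q$ and commutes with $V$. Using two functions with
disjoint supports, one to the left of the other, we find $Y_{q+q'} = Y_qY_{q'}$.
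So $Y_q = e^{iqC}$ for a self-adjoint $C$. We have to show that $C = 0$.

Fix $q$ and a smooth function $g$ equal to $0$ near $-\infty$ and to $q$ near
$+\infty$. Put $f = g_{-m}-g_n$ and $k = g_s-g$, so that $\int k = -qs$. For
fixed $s$ and large $m,n$ we have
$$
  w(f)^*w(f_s) = e^{i\vartheta(s)}\,w(k_{-m})\,w(-k_n)\,,
$$
with $\vartheta$ continuous, independent of $m,n$, and $\vartheta(0) = 0$. For
$\psi \in K_\pi$ and $\Psi = \pi^L(w(f))\psi$ this gives
$$
  \langle\Psi,V(s)\Psi\rangle = e^{i\vartheta(s)}
  \big\langle\psi,\;\pi^L(w(k_{-m}))\,Y_{qs}\,\pi^R(w(-k_n))\,V(s)\psi\big\rangle\,.
$$
Let $m \to \infty$ and then $n \to \infty$. The two Weyl operators tend weakly
to their vacuum expectation values, inside a left and a right wedge algebra
respectively. Since $\pi^L$ and $\pi^R$ are normal there, the limit is
$$
  \phi(s)\,\langle\psi,Y_{qs}V(s)\psi\rangle\,, \qquad
  \phi(s) = e^{i\vartheta(s)}\,|\langle\Omega,w(g_s-g)\Omega\rangle|^2\,.
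$$
Replacing $g$ by $g(\cdot/R)$ replaces $\phi(s)$ by $\phi(s/R)$, which tends to
$1$ as $R \to \infty$. The functions $\langle\Psi,V(s)\Psi\rangle$ contain only
nonnegative frequencies, and bounded pointwise limits of sequences preserve this
property. So the group $Y_{qs}V(s)$ has a positive generator. Thus the commuting
operators $P$ and $C$ satisfy $P+qC \geq 0$ for all real $q$, which forces
$C = 0$. Hence $\A^\pi = \B$.
\endofproof

\section{Further issues} \label{further}

\subsection{Theories without vacuum}
Theorem \ref{main} is a complete answer for theories with positive energy and a
vacuum. For arbitrary unitary FQFTs we have proved only the necessary condition
of theorem \ref{interpolation}, and we do not have an intrinsic description of
their nets.

\subsection{The size of the FQFT}
The construction involves choices, among them the mass $m$. We do not claim that
the algebras $Z(x)$ can be taken hyperfinite when those of the net are. It would
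be interesting to know this for the Virasoro nets with $c > 1$.

\subsection{Higher dimensions}
The proof of theorem \ref{interpolation} uses only the order $\preceq$, and so
applies to any ordered family of cuts in a spacetime. The proof of theorem
\ref{main} is tied to two dimensions. It lets left wedges act at one end of the
Fock space and right wedges at the other, whereas in higher dimensions a
rotation carries a wedge to its causal complement.

\appendix

\section{Fusion and modular theory} \label{background}

For the first two statements see \cite{Sau} and \cite[Section IX.3]{Tak}. Let
$K_1$ be a right and $K_2$ a left Hilbert module over a von Neumann algebra $N$.
\begin{itemize}
  \item[(F1)] Fusion $K_1\boxtimes K_2$ is a $*$-functor in bounded right module
    maps of $K_1$ and bounded left module maps of $K_2$, normal in each
    variable. It is associative, with unit $L^2(N)$, up to coherent natural
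    unitaries.
  \item[(F2)] If both modules are faithful, then the algebras of module
    endomorphisms of $K_1$ and of $K_2$ act faithfully on $K_1\boxtimes K_2$,
    and each is the commutant of the other.
\end{itemize}

A closed real subspace $\sH$ of a Hilbert space is \emph{standard} if
$\sH\cap i\sH = 0$ and $\sH+i\sH$ is dense. Its Tomita operator
$S = J\Delta^{1/2}$ sends $h+ih'$ to $h-ih'$ for $h,h' \in \sH$. Its symplectic
complement is $\sH' = J\sH$. Any antiunitary involution $J$ and strongly
continuous unitary group $\Delta^{it}$ which commute come from a unique standard
subspace. If $\Omega$ is cyclic and separating for $M$, then
$\overline{M_{\rm sa}\Omega}$ is standard, has the modular objects of
$(M,\Omega)$, and has complement $\overline{M'_{\rm sa}\Omega}$.

The wedge $\Wbar$ is spanned by $e_\pm = (\pm 1,-1)$. Define the boosts by
$\Lambda_te_\pm = e^{\mp 2\pi t}e_\pm$. \emph{Borchers' relations} for a
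representation $U$ of the translations are
\begin{equation} \label{borchers}
  \Delta^{it}U(a)\Delta^{-it} = U(\Lambda_ta)\,, \qquad JU(a)J = U(-a)\,.
\end{equation}
\begin{itemize}
  \item[(M1)] (Reeh-Schlieder argument.) Let $U$ be positive. A closed subspace
    which is invariant under $U(a)$ for all $a$ in a nonempty open set is
    invariant under all translations. Indeed, matrix coefficients of $U$ are
    boundary values of holomorphic functions on a tube, so they vanish if they
    vanish on an open set.
  \item[(M2)] (Takesaki \cite{Tak}.) Let $\Omega$ be cyclic and separating for
    $M$, and let $N \subset M$ be a von Neumann subalgebra invariant under the
    modular group. Then $\Delta^{it}$ restricts on $[N\Omega]$ to the modular
    group of $(N,\Omega)$. If $\Omega$ is cyclic for $N$, then $N = M$.
  \item[(M3)] (Borchers \cite{Bor}.) The modular objects of a Borchers triple
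    satisfy (\ref{borchers}).
  \item[(M4)] (\cite[Theorem 3.2]{BGL}, applied along $e_+$ and $e_-$.) Let $U$
    be a strongly continuous unitary representation which satisfies
    (\ref{borchers}) with the modular objects of a standard subspace $\sH$. Then
    $U$ is positive if and only if $U(a)\sH \subset \sH$ for all $a \in \Wbar$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bar} V.~Bargmann, \emph{On unitary ray representations of continuous
  groups}, Ann. of Math. 59 (1954).
\bibitem{BDH} A.~Bartels, C.~Douglas, A.~Henriques, \emph{Conformal nets II:
  conformal blocks}, Commun. Math. Phys. 354 (2017).
\bibitem{BW} J.~Bisognano, E.~Wichmann, \emph{On the duality condition for a
  Hermitian scalar field}, J. Math. Phys. 16 (1975).
\bibitem{Bor} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories
  of local observables}, Commun. Math. Phys. 143 (1992).
\bibitem{BGL93} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular structure and
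  duality in conformal quantum field theory}, Commun. Math. Phys. 156 (1993).
\bibitem{BGL} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular localization and
  Wigner particles}, Rev. Math. Phys. 14 (2002), arXiv:math-ph/0203021.
\bibitem{BSM} D.~Buchholz, H.~Schulz-Mirbach, \emph{Haag duality in conformal
  quantum field theory}, Rev. Math. Phys. 2 (1990).
\bibitem{BMS} S.~Bunk, J.~MacManus, A.~Schenkel, \emph{An equivalence theorem
  for algebraic and functorial QFT}, arXiv:2504.15759.
\bibitem{CL} R.~Correa da Silva, G.~Lechner, \emph{Modular structure and
  inclusions of twisted Araki-Woods algebras}, arXiv:2212.02298.
\bibitem{DIT} S.~Del Vecchio, S.~Iovieno, Y.~Tanimoto, \emph{Solitons and
  nonsmooth diffeomorphisms in conformal nets}, arXiv:1811.04501.
\bibitem{Fre} K.~Fredenhagen, \emph{Superselection sectors in low dimensional
  quantum field theory}, J. Geom. Phys. 11 (1993).
\bibitem{GLW} D.~Guido, R.~Longo, H.-W.~Wiesbrock, \emph{Extensions of conformal
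  nets and superselection structures}, Commun. Math. Phys. 192 (1998).
\bibitem{HT} A.~Henriques, J.~Tener, \emph{A genus zero functorial CFT
  associated to the vacuum sector of a conformal net}, arXiv:2608.24437.
\bibitem{JF} T.~Johnson-Freyd, \emph{Heisenberg-picture quantum field theory},
  arXiv:1508.05908.
\bibitem{KL} Y.~Kawahigashi, R.~Longo, \emph{Classification of two-dimensional
  local conformal nets with $c<1$ and 2-cohomology vanishing for tensor
  categories}, arXiv:math-ph/0304022.
\bibitem{KW} R.~Kumar R, M.~Wirth, \emph{Operator-valued twisted Araki-Woods
  algebras}, arXiv:2406.06179.
\bibitem{LTU} R.~Longo, Y.~Tanimoto, Y.~Ueda, \emph{Free products in AQFT},
  arXiv:1706.06070.
\bibitem{LX} R.~Longo, F.~Xu, \emph{Topological sectors and a dichotomy in
  conformal field theory}, Commun. Math. Phys. 251 (2004).
\bibitem{Popa} S.~Popa, \emph{An axiomatization of the lattice of higher
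  relative commutants of a subfactor}, Invent. Math. 120 (1995).
\bibitem{Rob} J.~E.~Roberts, \emph{Local cohomology and superselection
  structure}, Commun. Math. Phys. 51 (1976).
\bibitem{Sau} J.-L.~Sauvageot, \emph{Sur le produit tensoriel relatif d'espaces
  de Hilbert}, J. Operator Theory 9 (1983).
\bibitem{Schl} S.~Schlieder, \emph{Einige Bemerkungen \"uber
  Projektionsoperatoren}, Commun. Math. Phys. 13 (1969).
\bibitem{Sch} U.~Schreiber, \emph{AQFT from $n$-functorial QFT},
  arXiv:0806.1079; Commun. Math. Phys. 291 (2009).
\bibitem{Shl} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct.
  Anal. 166 (1999).
\bibitem{ST} S.~Stolz, P.~Teichner, \emph{What is an elliptic object?}, in:
  Topology, Geometry and Quantum Field Theory, Cambridge University Press, 2004.
\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer,
  2003.

\end{thebibliography}

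\end{document}
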